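\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\z}{\mathbf z}
\newcommand{\y}{\mathbf y}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm i}
\newcommand{\KK}{\mathsf K}
\newcommand{\deq}{\overset{(d)}{=}}
\DeclareMathOperator{\Ai}{Ai}

\title{Limit profile of the type $B$ biased card shuffle}
\author{Claude}
\date{Autonomous unpublished manuscript}

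\begin{document}
\begin{abstract}
We determine the total variation limit profile of the biased adjacent transposition shuffle on signed permutations, which is the fully colored asymmetric simple exclusion process (ASEP) on an interval with one open boundary. As the boundary rates vary, the profile goes through the Baik--Ben Arous--P\'ech\'e phase transition. Outside of the Gaussian phase, the bias may vanish almost as fast as $n^{-1/3}$. The proof uses He's half space shift invariance to express mixing through the minimum of a single uncolored height function. We then use the Yang--Baxter and reflection equations to find the exact law of a randomized version of this minimum. Under Liggett's condition, it is the law of a current in the full space ASEP.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Every finite Coxeter group carries a Metropolis chain which multiplies by simple reflections and favors long elements. Diaconis and Ram \cite{DR00} observed that its steps are multiplications in the Hecke algebra. For the symmetric group this chain is the biased card shuffle, whose mixing is now well understood. Benjamini, Berger, Hoffman, and Mossel \cite{BBHM05} found the order of the mixing time, and Labb\'e and Lacoin \cite{LL19} proved cutoff. Bufetov and Nejjar \cite{BN22} showed that the projection to the ASEP has a GUE Tracy--Widom limit profile, and Zhang \cite{Z24} showed that the whole shuffle has a GOE profile.

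For signed permutations there is an extra generator, which acts as an open boundary, and less is known. The projection remembering only the signs is the ASEP with one open boundary. For this projection, Gantert, Nestoridi, and Schmid \cite{GNS23} proved cutoff, and He and Schmid \cite{HS23} found the profile, which is GSE, GOE, or Gaussian depending on the boundary rates. For the whole shuffle, the only sharp result we know of concerns the totally asymmetric case. There the chain is absorbed, and He \cite{He22} used a hidden symmetry, half space shift invariance, to identify the absorption time with a last passage time.

This paper finds the limit profile of the whole shuffle when moves in both directions are allowed. There is then no absorbing state and no last passage representation. Shift invariance still applies, and we show that it reduces the problem to the minimum over space of the height function of the half space ASEP. This minimum depends on the entire height function, so the known formulas for the current at the boundary \cite{BBCW18,He24} do not give its law. We find a randomization which changes it by a logarithmic amount and is exactly solvable.

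\subsection{The limit profile}
Let $\langle n\rangle=\{\pm\frac12,\pm\frac32,\dotsc,\pm(n-\frac12)\}$, and let $B_n$ be the group of permutations $\pi$ of $\langle n\rangle$ with $\pi(-x)=-\pi(x)$. We call $\pi(x)$ the \emph{color} at position $x$. For $0\leq k<n$, the generator $s_k$ exchanges $k-\frac12$ with $k+\frac12$, and for $k>0$ it also exchanges their negatives. One can think of the positive positions as a deck of $n$ two-sided cards, where $s_0$ turns over the top card.

Fix $q\in(0,1)$, $\alpha>0$, and $\beta\geq 0$. The \emph{type $B$ biased card shuffle} is the continuous time Markov chain on $B_n$ with the following moves. For $k>0$, it moves from $\pi$ to $\pi s_k$ at rate $1$ if $\pi(k-\frac12)<\pi(k+\frac12)$, and at rate $q$ otherwise. For $k=0$, these two rates are replaced by $\alpha$ and $\beta$. The reversal $\pi_0(x)=-x$ can be reached from every state, so there is a unique stationary measure $\mu_n$. We write
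\[
d_n(\tau)=\max_{\pi\in B_n}\big\|\PP_\pi(\text{state at time $\tau$}\in\cdot)-\mu_n\big\|_{TV}.
\]

There are unique $a\geq 0$ and $b\in(-1,0]$ such that
\begin{equation}\label{eq: ab}
\alpha=\frac{1-q}{(1+a)(1+b)},\qquad \beta=-ab\alpha,
\end{equation}
namely the roots of $\alpha x^2-(1-q-\alpha+\beta)x-\beta$. The \emph{boundary density} is $\rho=1/(1+a)$. The sign of $\rho-\frac12$ is the sign of $\alpha-\beta-\frac{1-q}{2}$.

\begin{theorem}\label{thm: main}
Fix $q\in(0,1)$, $0\leq\beta<\alpha$, and $s\in\R$. As $n\to\infty$,
\[
d_n\left(\frac{4n+2^{4/3}n^{1/3}s}{1-q}\right)\to
\begin{cases}1-F_{GUE}(s)&\text{if }\rho>\frac12,\\ 1-F_{GOE}(s)^2&\text{if }\rho=\frac12,\end{cases}
\]
and if $\rho<\frac12$,
\[
d_n\left(\frac{n+(1-2\rho)^{1/2}n^{1/2}s}{(1-q)\rho(1-\rho)}\right)\to 1-\Phi(s).
\]
Here $F_{GUE}$ and $F_{GOE}$ are the Tracy--Widom distribution functions, and $\Phi$ is the standard normal distribution function.
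\end{theorem}

The first two cases follow from a result which also covers the critical window and weak asymmetry. For $\varpi\in\R$, the Baik--Ben Arous--P\'ech\'e distribution \cite{BBP05} is $F_\varpi(s)=\det(1-\KK_\varpi)_{L^2(s,\infty)}$, where
\begin{multline}\label{eq: bbp}
\KK_\varpi(X,Y)=\int_0^\infty\Ai(X+u)\Ai(Y+u)\,du\\+\Ai(X)\left(e^{\varpi Y-\varpi^3/3}-\int_0^\infty e^{-\varpi u}\Ai(Y+u)\,du\right).
\end{multline}
It is known that $F_0=F_{GOE}^2$. For $\varpi=-\infty$ we drop the second term, so that $F_{-\infty}=F_{GUE}$.

\begin{theorem}\label{thm: window}
Let $q,\alpha,\beta$ depend on $n$, with $q$, $\alpha$, and $\alpha^{-1}$ bounded away from $0$. Suppose that
\[
\frac{(1-q)n^{1/3}}{\log n}\to\infty,\qquad 2^{4/3}n^{1/3}\left(\tfrac12-\rho\right)\to\varpi\in[-\infty,\infty).
\]
Then for all $s\in\R$,
\[
d_n\left(\frac{4n+2^{4/3}n^{1/3}s}{1-q}\right)\to 1-F_\varpi(s).
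\]
\end{theorem}

\begin{remark}
The Metropolis chain treating all generators alike has $\alpha=1$ and $\beta=q$, so $a=\sqrt q$. Its profile is therefore GUE whenever $1-q\gg n^{-1/3}\log n$ and $q$ is bounded away from $0$. Formally setting $q=\beta=0$ in Theorem \ref{thm: main} gives the absorption time asymptotics of \cite{He22}.\footnote{The variance in the Gaussian phase becomes $n(\rho^{-2}-(1-\rho)^{-2})$. This expression appears with a plus sign in the arXiv version of \cite{He22}.} By \eqref{eq: ab}, the assumption $\beta<\alpha$ is automatic when $\rho\geq\frac12$.
\end{remark}

\subsection{An exact formula for the half space ASEP}
The \emph{half space ASEP} $\eta_\tau$ is the exclusion process on $\N$ in which particles jump right at rate $1$ and left at rate $q$, and are created and removed at site $1$ at rates $\alpha$ and $\beta$. We always start it empty. For a finite configuration $\eta$, let $N_\eta(x)$ be the number of particles strictly to the right of $x$, and let
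\[
\Gamma(\eta)=\min_{j\geq 0}\big(j+N_\eta(2j)\big).
\]
We will see that $d_n(\tau)$ is approximately $\PP(\Gamma(\eta_\tau)<n)$. The following is our randomization of $\Gamma$.

\begin{definition}[Parking]\label{def: parking}
View the odd sites as parking spots, and declare the particles on odd sites to be parked. The particles on even sites then take turns, from left to right. Each one tries the vacant spots to its left, nearest first, and parks in the spot being tried with probability $1-q$. If every attempt fails, it is discarded. We let $M(\eta)$ be the total number of parked particles.
\end{definition}

\begin{theorem}\label{thm: det}
Let $\alpha>0$, $\beta\geq0$, $\zeta>0$, and $\phi(x)=\zeta q^x/(1+\zeta q^x)$. Then
\[
\E\left[\frac{1}{(-\zeta q^{M(\eta_\tau)};q)_\infty}\right]=\det(1-\phi\KK)_{\ell^2(\N_0)},
\]
where
\begin{equation}\label{eq: kernel}
\KK(x,y)=\frac{1}{(2\pi\ii)^2}\oint\oint\frac{A(w)}{A(v)}\frac{v^y}{w^{x+1}}\frac{dw\,dv}{v-w}
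\end{equation}
and
\[
A(w)=\exp\left(-\frac{(1-q)\tau}{2}\,\frac{1+w}{1-w}\right)\frac{(-aw;q)_\infty(-bw;q)_\infty}{(qw;q)_\infty}.
\]
The $v$ contour encloses the segment $[0,1]$ and no zeros of $A$, and the $w$ contour is a small circle around $0$.
\end{theorem}

When $b=-q$, which is known as Liggett's condition, two factors in $A$ cancel and we obtain an identity in distribution.

\begin{theorem}\label{thm: identity}
Let $\alpha=\rho$ and $\beta=q(1-\rho)$, where $\rho\in(0,1]$. Start the ASEP on $\Z$ with the positive sites empty and the other sites occupied independently with probability $\rho$. Let $J_\tau$ be the number of particles on positive sites at time $\tau$. Then $M(\eta_\tau)\deq J_\tau$.
\end{theorem}

\subsection{Related works and further directions}
Shift invariance was discovered in the full space by Borodin, Gorin, and Wheeler \cite{BGW22}. The way we apply it is due to Bufetov, Gorin, and Romik \cite{BGR22}, and was carried over to type $B$ in \cite{He22}. Zhang \cite{Z24} used it for mixing in type $A$, together with a process level scaling limit of the ASEP. We use no such limit. The comparison of the finite chain with a larger one through the Hecke algebra is an idea of Bufetov and Nejjar \cite{BN22}. We implement it with a conditional first moment bound, which gives errors explicit enough to let $q\to1$. The last step of the coupling is a contraction estimate of the kind used in \cite{W04,LL19}.

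Theorem \ref{thm: identity} is an ASEP counterpart of identities between half space point-to-line and full space point-to-point quantities. These were found for last passage percolation by Baik and Rains \cite{BR01}, for the KPZ equation (by the replica method) by Barraquand and Le Doussal \cite{BL21}, and for the log-gamma polymer by Barraquand and Wang \cite{BW23}. The phase transition for $J_\tau$ is due to Tracy and Widom \cite{TW09}, see also \cite{AB19}. The determinant in Theorem \ref{thm: det} is of the type introduced by Borodin and Olshanski \cite{BO17}. Products similar to the one in Proposition \ref{prop: all park} occur for the ASEP with alternating initial data \cite{L10,OQR16}.

Two regimes are not treated here. One is the part of the Gaussian phase with $\beta\geq\alpha$. Theorem \ref{thm: det} holds there, but multiplication in the Hecke algebra is no longer stochastic, and our upper bound on $d_n$ needs this. The other is $1-q=O(n^{-1/3}\log n)$, where our errors are as large as the cutoff window.

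\subsection{Organization}
Section \ref{sec: prelim} collects facts about the Hecke algebra and height functions, including shift invariance. In Section \ref{sec: mixing}, we bound $d_n$ on both sides in terms of $\Gamma$. Section \ref{sec: vertex}, which does not depend on Section \ref{sec: mixing}, computes the law of $M$ in a vertex model and proves Theorems \ref{thm: det} and \ref{thm: identity}. In Section \ref{sec: asymp}, we take asymptotics and prove Theorems \ref{thm: main} and \ref{thm: window}.

\subsection{Notation}
We write $\N=\{1,2,\dotsc\}$, $\N_0=\N\cup\{0\}$, and $[m]=\{1,\dotsc,m\}$. We let $(x;q)_k=\prod_{i=0}^{k-1}(1-xq^i)$, and ${m\choose k}_q$ is the $q$-binomial coefficient. Measures are row vectors, so products of Markov matrices are read from left to right. Fredholm determinants are defined by their series. We set $t=\beta/\alpha$, $(r_0,q_0)=(\alpha,t)$, and $(r_k,q_k)=(1,q)$ for $k>0$.

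\section{Hecke algebra and height functions}\label{sec: prelim}
In this section we work in $B_L$ for an arbitrary $L$. Here and in Section \ref{sec: mixing}, we assume that $t<1$.

\subsection{The shuffle as a walk on the Hecke algebra}
The type $B$ Hecke algebra (see \cite{H90}) is the associative algebra with basis $T_\pi$, $\pi\in B_L$, and unit $T_{\id}$, in which $T_k=T_{s_k}$ acts by
\[
T_\pi T_k=\begin{cases}T_{\pi s_k}&\text{if }\pi(k-\frac12)<\pi(k+\frac12),\\ q_kT_{\pi s_k}+(1-q_k)T_\pi&\text{otherwise.}\end{cases}
\]
Each $T_\pi$ is the product of the $T_k$ along a reduced word for $\pi$. We identify $T_\pi$ with the point mass at $\pi$. Since $q_k\in[0,1)$, right multiplication by $T_k$ is a Markov matrix, and so every product $T_uT_\pi$ is a probability measure.

Let $X_\tau$ be the shuffle on $B_L$ started from $\id$. The law at time $\tau$ of the shuffle started from $u$ is
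\begin{equation}\label{eq: hecke}
T_u\exp\Big(\tau\sum_k r_k(T_k-1)\Big)=\sum_{\pi}\PP(X_\tau=\pi)\,T_uT_\pi.
\end{equation}

\subsection{Height functions}
For integers $0\leq i\leq L$ and $-L\leq j\leq L$, let
\[
h_\pi(i,j)=|\{x<-j\mid \pi(x)>i\}|.
\]
This is non-increasing in both arguments, and it determines $\pi$. We write $\pi\leq\pi'$ if $h_\pi\leq h_{\pi'}$ everywhere. The smallest element is $\id$. The largest is $\pi_0$, for which $h_{\pi_0}(i,j)=L-\max(i,j)$.

We couple all starting states by attaching two Poisson clocks to each $k$. At rate $r_k$ we put the colors at $k\pm\frac12$ in decreasing order, and at rate $r_kq_k$ we put them in increasing order, doing the same at $-k\pm\frac12$. These updates replace $h(i,j)$, for $j=\pm k$, by
\[
\min\big(h(i,j-1),\,h(i,j+1)+1\big)\qquad\text{and}\qquad\max\big(h(i,j-1)-1,\,h(i,j+1)\big)
\]
respectively. Thus the coupling preserves the order.

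\subsection{One particle duality}
For $i\geq 0$, define a measure on $\langle L\rangle$ by
\[
Q^i_\pi(x)=\mathbf 1_{\pi(x)>i}\,q^{|\{y<x\mid\pi(y)>i\}|}.
\]
Summing a geometric series gives
\begin{equation}\label{eq: Q sum}
(1-q)\sum_{x>-j}Q^i_\pi(x)=q^{h_\pi(i,j)}-q^{L-i}.
\end{equation}
Let $P_k$ be the Markov matrix on $\langle L\rangle$ which, within each of the pairs $\{k\pm\frac12\}$ and $\{-k\pm\frac12\}$, moves a walker to the left with probability $1$ and to the right with probability $q_k$. Otherwise the walker stays in place. The next lemma is a version of Sch\"utz's duality \cite{S97}.

\begin{lemma}\label{lem: duality}
If $\pi'$ has law $T_\pi T_k$, then $\E Q^i_{\pi'}=Q^i_\pi P_k$.
\end{lemma}
\begin{proof}
Write $1$ for a color larger than $i$ and $0$ for any other color. On either pair, $T_k$ changes $01$ to $10$ with probability $1$, and $10$ to $01$ with probability $q_k$. It does not affect $Q^i$ elsewhere. Up to a common factor, the restriction of $Q^i$ to the pair is $(0,0)$, $(0,1)$, $(1,0)$, or $(1,q)$ in the states $00$, $01$, $10$, and $11$. The claim is clear in the first three cases. For $k>0$, the vector $(1,q)$ is invariant under $P_k$. For $k=0$, the state $11$ does not occur, because the two colors have opposite signs.
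\end{proof}

Every $P_k$ preserves the measure $\nu$ given by $\nu(x)=q^{L+x-1/2}$ for $x<0$ and $\nu(x)=tq^{L+x-3/2}$ for $x>0$. For $j\geq 0$, we have
\begin{equation}\label{eq: nu sum}
(1-q)\sum_{x>-j}\nu(x)\leq q^{L-j}+q^{L-1}.
\end{equation}

\subsection{Shift invariance}
The same dynamics with $L=\infty$ define the colored half space ASEP. Let $h_\tau$ be its height function at time $\tau$, started from $\id$. The sites $x\in\N$ such that the color at $x-\frac12$ is negative form the half space ASEP $\eta_\tau$, and $h_\tau(0,j)=N_{\eta_\tau}(j)$ for $j\geq0$. In the notation of \cite{He22}, $h_\tau(i,j)$ is $h^{\geq i+1}(\tau,-j-1)$.

\begin{theorem}[{\cite[Theorem 1.6]{He22}}]\label{thm: shift}
Let $(i_k,j_k)$ and $(i'_l,j'_l)$ be finitely many pairs of non-negative integers with $i_k\leq i'_l$ and $j_k<j'_l$ for all $k,l$. Then jointly,
\[
\{h_\tau(i_k,j_k)\}_k\cup\{h_\tau(i'_l,j'_l)\}_l\deq\{h_\tau(i_k,j_k)\}_k\cup\{h_\tau(i'_l+1,j'_l-1)\}_l.
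\]
\end{theorem}

Let $E_m$ be the set of $\pi$ such that $h_\pi(i,i)\geq m-i$ for all $0\leq i<m$.

\begin{corollary}\label{cor: shift}
As $L\to\infty$, we have $\PP(X_\tau\in E_m)\to\PP(\Gamma(\eta_\tau)\geq m)$.
\end{corollary}
\begin{proof}
With probability tending to $1$, there is some $k$ with $m<k<L$ whose clocks have not rung by time $\tau$. On this event $h_{X_\tau}(i,i)=h_\tau(i,i)$ for $i<m$.

Now start from the pairs $(0,2i)$ for $0\leq i<m$, and apply Theorem \ref{thm: shift} once for each $l=1,\dotsc,m-1$. At step $l$, keep the pairs $(i,i)$ with $i<l$ fixed, and shift the pairs $(l-1,2i-l+1)$ with $i\geq l$. This gives
\[
\big(h_\tau(i,i)\big)_{0\leq i<m}\deq\big(N_{\eta_\tau}(2i)\big)_{0\leq i<m}.
\]
The claim follows, since $i+N_{\eta_\tau}(2i)\geq m$ always holds for $i\geq m$.
\end{proof}

\section{Mixing and the half space ASEP}\label{sec: mixing}
The goal of this section is the following non-asymptotic comparison.

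\begin{proposition}\label{prop: reduction}
Let $\theta=\max(q,t)^{1/2}$ and $\lambda=\min(1,\alpha)(1-\theta)^2$. For integers $1\leq K\leq n$ and all $\tau,\tau'\geq0$,
\begin{align}
d_n(\tau)&\geq\PP\big(\Gamma(\eta_\tau)<n-K\big)-3nq^K,\label{eq: lower}\\
d_n(\tau+\tau')&\leq\PP\big(\Gamma(\eta_\tau)<n+K\big)+\frac{6nq^K+2n^2q^{-4K}e^{-\lambda\tau'}}{1-q}.\label{eq: upper}
\end{align}
\end{proposition}

Throughout, $Y_\tau$ is the shuffle on $B_n$ started from $\id$. We couple it with shuffles on $B_L$, for $L>2n$, by sharing the clocks with $k<n$.

\subsection{The lower bound}
\begin{proof}[Proof of \eqref{eq: lower}]
Extend $Y_\tau$ to an element of $B_L$ by fixing all $x$ with $|x|>n$. For $|j|\geq n$, its height function always takes the smallest possible value. Hence the clocks with $k\geq n$ cannot break the inequality $Y_\tau\leq X_\tau$, and it holds for all times. By Corollary \ref{cor: shift},
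\[
\PP(Y_\tau\in E_{n-K})\leq\PP(\Gamma(\eta_\tau)\geq n-K).
\]

Now let $\pi$ have law $\mu_n$, and apply Lemma \ref{lem: duality} with $L=n$. The measure $\E Q^i_\pi$ is stationary for the generator $\sum r_k(P_k-1)$. This walk can reach the leftmost site from anywhere, so $\E Q^i_\pi$ is a multiple of $\nu$. Its mass is $(1-q^{n-i})/(1-q)$, which is at most the mass of $\nu$, and so $\E Q^i_\pi\leq\nu$. By \eqref{eq: Q sum} and \eqref{eq: nu sum}, $\E q^{h_\pi(i,i)}\leq 2q^{n-i}+q^{n-1}$. Markov's inequality then gives $\PP(h_\pi(i,i)<n-K-i)\leq 3q^K$. Thus $\mu_n(E_{n-K})\geq1-3nq^K$, which proves \eqref{eq: lower}.
\end{proof}

\subsection{The upper bound}
The event $E_{n-K}$ allows a few cards to be far from their positions in $\pi_0$, so the upper bound needs a stronger condition. We say that $\pi\in B_n$ is \emph{$K$-sorted} if
\[
h_\pi(i,j)=n-\max(i,j)\qquad\text{whenever }|i-j|\geq 2K.
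\]

\begin{lemma}\label{lem: sorted}
We have
\[
\PP(Y_\tau\text{ is not $K$-sorted})\leq\PP(\Gamma(\eta_\tau)<n+K)+\frac{6nq^K}{1-q}.
\]
\end{lemma}
\begin{proof}
We first claim that $\pi\in B_n$ is $K$-sorted as soon as
\begin{equation}\label{eq: pairs}
h_\pi(i,j)=n-\max(i,j)\qquad\text{for all }0\leq i,j\leq n\text{ with }|i-j|=K.
\end{equation}
The equality at $(i,i+K)$ says that all positions to the left of $-i-K$ hold colors larger than $i$, so it implies the equality at $(i,j)$ for $j\geq i+K$. For $i\geq K$, the equality at $(i,i-K)$ says that all colors larger than $i$ are to the left of $K-i$, so it implies the equality for $j\leq i-K$. Finally, the equality at $(0,K)$ and symmetry show that all positive colors are to the left of $K$. This covers the case $i<K$ and $j\leq i-2K$, and proves the claim.

Extend $Y_\tau$ to $\widehat Y_\tau\in B_L$ by setting $\widehat Y_\tau(x)=-x$ for $|x|>n$. Let $u=\widehat Y_0$, and let $V_\tau$ be the shuffle on $B_L$ started from $u$. For $|j|\geq n$, the height function of $\widehat Y_\tau$ always takes the largest possible value. Hence $V_\tau\leq\widehat Y_\tau$, and for $0\leq i,j\leq n$,
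\[
h_{V_\tau}(i,j)\leq L-n+h_{Y_\tau}(i,j).
\]
It is therefore enough to bound the probability that $h_{V_\tau}(i,j)<L-\max(i,j)$ for one of the at most $2n$ pairs in \eqref{eq: pairs}.

By \eqref{eq: hecke}, we can sample from the law of $V_\tau$ by first sampling $\pi$ from the law of $X_\tau$, and then sampling $V$ from $T_uT_\pi$. Fix $\pi\in E_{n+K}$, and let $P_\pi$ be the product of the $P_k$ along a reduced word for $\pi$. Lemma \ref{lem: duality} gives both $\E Q^i_V=Q^i_uP_\pi$ and $Q^i_\pi=Q^i_{\id}P_\pi$. For $i\leq n$, the measure $Q^i_u$ equals $\nu$ on $x<-n$, equals $q^{L-n}Q^i_{\id}$ on $i<x<n$, and vanishes elsewhere. Since $P_\pi$ has non-negative entries and preserves $\nu$,
\[
\E Q^i_V\leq\nu+q^{L-n}Q^i_\pi.
\]
Summing over $x>-j$ and using \eqref{eq: Q sum} and \eqref{eq: nu sum}, we obtain
\[
\E q^{h_V(i,j)}\leq q^{L-i}+q^{L-j}+q^{L-1}+q^{L-n+h_\pi(i,j)}.
\]

Take $(i,j)$ as in \eqref{eq: pairs}. Let $l=\max(i,j)\geq K$, and let $\Delta=L-l-h_V(i,j)$, which is a non-negative integer. We have $h_\pi(i,j)\geq h_\pi(l,l)\geq n+K-l$, so dividing by $q^{L-l}$ gives $\E q^{-\Delta}\leq 1+3q^{K-1}$. Thus $\PP(\Delta>0)\leq 3q^K/(1-q)$. We finish by taking a union bound over the pairs, sending $L\to\infty$, and applying Corollary \ref{cor: shift}.
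\end{proof}

\begin{lemma}\label{lem: contract}
Let $Z$ and $Z'$ be coupled shuffles on $B_n$, started from a $K$-sorted state and from $\pi_0$. Then
\[
\PP(Z_{\tau}\neq Z'_{\tau})\leq\frac{2n^2q^{-4K}e^{-\lambda\tau}}{1-q}.
\]
\end{lemma}
\begin{proof}
Fix $0\leq i<n$, and let $D_\tau(j)=\E\big[q^{h_{Z_\tau}(i,j)}-q^{h_{Z'_\tau}(i,j)}\big]$. The quantity inside the expectation is non-negative, and $D_\tau(\pm n)=0$. By Lemma \ref{lem: duality} and \eqref{eq: Q sum}, for $|j|<n$,
\[
\partial_\tau D_\tau(j)=r_{|j|}\big(D_\tau(j-1)-D_\tau(j)\big)+r_{|j|}q_{|j|}\big(D_\tau(j+1)-D_\tau(j)\big).
\]
The function $e^{-\lambda\tau}\theta^{-j}$ is a supersolution, because $(\theta-1)+q_k(\theta^{-1}-1)\leq-(1-\theta)^2$ for all $k$.

Since $Z_0$ is $K$-sorted, $D_0(j)=0$ unless $|i-j|<2K$, and in that case $h_{Z_0}(i,j)\geq n-i-2K$. Hence $D_0(j)\leq q^{n-i-2K}\theta^{i-j-2K}$. The maximum principle and $q\leq\theta<1$ give
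\[
D_\tau(j)\leq e^{-\lambda\tau}q^{n-i-2K}\theta^{i-j-2K}\leq e^{-\lambda\tau}q^{n-\max(i,j)-4K}.
\]
If the two heights differ at $(i,j)$, then the quantity inside the expectation is at least $(1-q)q^{n-\max(i,j)}$. Markov's inequality and a union bound over $(i,j)$ complete the proof.
\end{proof}

\begin{proof}[Proof of \eqref{eq: upper}]
Run coupled shuffles from all states of $B_n$. After time $\tau$, they all lie between $Y$ and the shuffle restarted from $\pi_0$ at time $\tau$. Thus $d_n(\tau+\tau')$ is at most the probability that these two differ at time $\tau+\tau'$. This is bounded by Lemmas \ref{lem: sorted} and \ref{lem: contract}.
\end{proof}

\section{Parking in the half space six-vertex model}\label{sec: vertex}
In this section we compute the law of $M$, first in a discrete time model and then in the ASEP. All $\beta\geq0$ are allowed. We identify particle configurations with finite subsets of $\N$. The Hecke algebra acts on them by forgetting everything but the signs. For $i>0$, $T_i$ changes $10$ to $01$ on sites $i,i+1$ with probability $1$, and changes $01$ to $10$ with probability $q$. The matrix $T_0$ fills site $1$ with weight $1$ and empties it with weight $t$, and its rows sum to $1$.

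\subsection{Properties of parking}
We first check that $M$ is close to $\Gamma$.

\begin{lemma}\label{lem: soft}
For every finite configuration $\eta$, we have $M(\eta)\leq\Gamma(\eta)$ and
\[
\PP\big(M(\eta)<\Gamma(\eta)-K\big)\leq(1+|\eta|)q^K.
\]
\end{lemma}
\begin{proof}
At most $j$ of the particles in $[2j]$ can park, which gives the first claim. Let $y_1<\dots<y_N$ be the particles, and let $M_i$ be the number among the first $i$ which park. If $y_i$ is even, then particle $i$ sees $y_i/2-M_{i-1}$ vacant spots, and is discarded with probability $q^{y_i/2-M_{i-1}}$. Hence $\E q^{M_i}=q\,\E q^{M_{i-1}}+(1-q)q^{y_i/2}\mathbf 1_{y_i\text{ even}}$, and
\[
\E q^{M(\eta)}=q^N+(1-q)\sum_{y_i\text{ even}}q^{y_i/2+N_\eta(y_i)}\leq(1+N)q^{\Gamma(\eta)}.
\]
The second claim follows from Markov's inequality.
\end{proof}

For a configuration $\eta$ and a set $B\subseteq\N$ of size $k$, let
\[
\Lambda_k(\eta,B)=\mathbf 1_{B\subseteq\eta}\,q^{-{k\choose2}}\prod_{x\in B}q^{N_\eta(x)}.
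\]
Sch\"utz's duality \cite{S97} is the relation $T_i\Lambda_k=\Lambda_kT_i$ for $i>0$. It is trivial when $B$ contains both or neither of $i,i+1$, and otherwise it is the two site computation from Lemma \ref{lem: duality}, reflected. The $q$-binomial theorem gives
\begin{equation}\label{eq: qbinom}
\sum_{B\subseteq(L,\infty)}\Lambda_k(\eta,B)={N_\eta(L)\choose k}_q.
\end{equation}

\begin{lemma}\label{lem: thinning}
Let $\chi(B)$ be the probability that all particles of the configuration $B$ park. Then
\[
\E{M(\eta)\choose k}_q=\sum_{|B|=k}\Lambda_k(\eta,B)\chi(B).
\]
The same holds for the \emph{even rule}, in which the odd and even sites exchange roles.
\end{lemma}
\begin{proof}
Take $L$ with $\eta\subseteq[2L]$, and let $U=U_1\dotsm U_L$ with $U_j=T_{2j-1}T_{2j-2}\dotsm T_j$. Draw each factor as a crossing of two strands. Then $U_j$ moves the strand starting at $2j$ to the left, across those starting at $2j-1,\dotsc,3,1$. At each crossing, a particle on the odd strand stays on it. If only the even strand has a particle, it transfers to the odd strand with probability $1-q$. This is the parking procedure, and the odd strands end at $L+1,\dotsc,2L$. Hence $M(\eta)$ is the number of particles to the right of $L$ after applying $U$. The claim now follows from $U\Lambda_k=\Lambda_kU$ and \eqref{eq: qbinom}. The proof for the even rule is the same.
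\end{proof}

\subsection{The vertex model}
Let
\[
p(u)=\frac{1-u}{1-qu},\qquad p_0(z)=\frac{1-z^2}{(1+az)(1+bz)},
\]
and let $R_i(u)=1+p(u)(T_i-1)$ for $i>0$ and $R_0(z)=1+p_0(z)(T_0-1)$. For $i>0$, the quadratic relation for $T_i$ gives $R_i(u)R_i(u^{-1})=1$. We also have the Yang--Baxter and reflection equations
\begin{align*}
R_i(x/y)R_{i+1}(x)R_i(y)&=R_{i+1}(y)R_i(x)R_{i+1}(x/y),\\
R_1(x/y)R_0(x)R_1(xy)R_0(y)&=R_0(y)R_1(xy)R_0(x)R_1(x/y).
\end{align*}
See \cite[Section 2]{He22}, where the rapidities are the inverses of ours and the boundary parameter $\nu$ is $a^{-1}$. The case $a=0$ follows by continuity.

We use these equations as follows. Attach a strand with a rapidity to each site. A crossing of strands with rapidities $x$ and $y$, at sites $i$ and $i+1$, contributes $R_i(x/y)$. A reflection at site $1$ changes a rapidity $z^{-1}$ to $z$ and contributes $R_0(z)$. Reduced words for a signed permutation are related by braid moves, so they all give the same operator. If there are no reflections, the words need not be reduced.

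Fix distinct $z_1,\dotsc,z_m\in(q,1)$, close enough to $1$ that the $R_0(z_i)$ are Markov matrices. The half space stochastic six-vertex model in a triangle produces the probability measure
\[
\Psi(\z)=\delta_\emptyset\,C_mC_{m-1}\dotsm C_1,\qquad C_j=R_0(z_j)R_1(z_jz_{j-1})\dotsm R_{j-1}(z_jz_1),
\]
on subsets of $[m]$. Its outgoing strand at site $i$ has rapidity $z_i$. We then send these strands across infinitely many empty strands of rapidity $1$, by applying
\[
S(\z)=S_m(z_m)\dotsm S_1(z_1),\qquad S_i(z)=R_i(z)R_{i+1}(z)R_{i+2}(z)\dotsm.
\]
The infinite product is a Markov matrix on finite configurations, since a particle moving through empty sites stops after a geometric number of steps.

\begin{lemma}\label{lem: limit}
Let $z_1=\dots=z_m=1-(1-q)\varepsilon/2$ and $m=\lfloor\tau/\varepsilon\rfloor$. As $\varepsilon\to0$, the measure $\Psi(\z)S(\z)$ converges in total variation to the law of $\eta_\tau$.
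\end{lemma}
\begin{proof}
Let $D(z)=\dotsm R_2(z)R_1(z)R_0(z)R_1(z)R_2(z)\dotsm$. We first show that
\begin{equation}\label{eq: double row}
\Psi(\z)S(\z)=\delta_\emptyset D(z_m)\dotsm D(z_1).
\end{equation}
Start with $L$ strands of rapidity $1$, followed by strands of rapidities $z_m^{-1},\dotsc,z_1^{-1}$, all empty. In a first word, the last $m$ strands cross the first $L$, go through the triangle, and cross back. The initial crossings act trivially on $\delta_\emptyset$, so this gives the left side of \eqref{eq: double row} as $L\to\infty$. In a second word, the $m$ strands go one at a time. Each crosses the first $L$ strands, reflects, crosses back, and then crosses the strands still waiting. With probability tending to $1$, these last crossings involve only empty sites, so this gives the right side. Both are reduced words for the same element, which proves \eqref{eq: double row}.

For our choice of $z$, we have $p(z)=\varepsilon/2+O(\varepsilon^2)$, and $p_0(z)=\alpha\varepsilon+O(\varepsilon^2)$ by \eqref{eq: ab}. Thus each row of $D(z)$ agrees with that of $1+\varepsilon\sum_{k\geq0}r_k(T_k-1)$, up to $O(\varepsilon^2)$ in $\ell^1$. This gives convergence of the chain stopped on leaving any finite set of configurations. The lemma follows because the ASEP does not explode.
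\end{proof}

\subsection{A pairing formula}
Let $\y$ range over the orderings of $z_1,\dotsc,z_m$, and let $s_i\y$ be $\y$ with entries $i$ and $i+1$ exchanged. We call a family of row vectors $v(\y)$, or of column vectors $g(\y)$, \emph{exchangeable} if for all $1\leq i<m$,
\[
v(\y)R_i(y_i/y_{i+1})=v(s_i\y),\qquad\text{respectively}\qquad R_i(y_i/y_{i+1})g(s_i\y)=g(\y).
\]
The family $\Psi$ is exchangeable, because the extra crossing can be moved back through the triangle until it acts on $\delta_\emptyset$. For any bounded function $\chi$, the family $S(\y)\chi$ is also exchangeable. Here the Yang--Baxter equation moves the extra crossing out to infinity, where both of its sites are empty.

For $I\subseteq[m]$, let $\z_I=(z_i)_{i\in I}$ and
\[
c_I=\prod_{i\in I,\,j\notin I}\frac{1}{p(z_i/z_j)}=\prod_{i\in I,\,j\notin I}\frac{qz_i-z_j}{z_i-z_j}.
\]
The next lemma is an expansion in the factorizing basis of Maillet and Sanchez de Santos \cite{MS00}. We include a proof.

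\begin{lemma}\label{lem: pairing}
Let $v$ and $g$ be exchangeable, with entries indexed by the subsets of $[m]$ of size $k$. Let $\mathsf l=[k]$ and $\mathsf r=[m]\setminus[m-k]$. Then
\[
v(\z)g(\z)=\sum_{|I|=k}c_I\,v_{\mathsf r}(\z_{I^c},\z_I)\,g_{\mathsf l}(\z_I,\z_{I^c}).
\]
\end{lemma}
\begin{proof}
Let $R(\y\to\y')$ be the operator of any sequence of crossings which reorders $\y$ into $\y'$. Let $e_I$ be row $\mathsf l$ of $R((\z_I,\z_{I^c})\to\z)$, and let $e_I^*$ be column $\mathsf r$ of $R(\z\to(\z_{I^c},\z_I))$. By exchangeability, $e_Ig(\z)=g_{\mathsf l}(\z_I,\z_{I^c})$ and $v(\z)e^*_I=v_{\mathsf r}(\z_{I^c},\z_I)$.

The number $e_Ie^*_J$ is the $(\mathsf l,\mathsf r)$ entry of $R((\z_I,\z_{I^c})\to(\z_{J^c},\z_J))$. It does not depend on the order within the four blocks, since a crossing acts trivially on $00$ and $11$. We may therefore use a word in which only the strands of $I\cap J$ cross those of $I^c\cap J^c$. Going from $\mathsf l$ to $\mathsf r$ takes $k(m-k)$ jumps. If $I\neq J$ there are fewer crossings than this, so $e_Ie^*_J=0$. If $I=J$, every crossing must be a jump, so $e_Ie_I^*=c_I^{-1}$. By counting dimensions, $\sum_Ic_Ie_I^*e_I$ is the identity matrix, and we insert it between $v(\z)$ and $g(\z)$.
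\end{proof}

Let $W(z_1,\dotsc,z_k)$ be the probability that all particles park, for a configuration with law $\delta_{[k]}S(z_1,\dotsc,z_k)$.

\begin{corollary}\label{cor: moments}
Let $v$ be an exchangeable family of probability measures on subsets of $[m]$. Let $o(I)$ be the probability under $v(\z_{I^c},\z_I)$ that the last $|I|$ sites are occupied. If $\eta$ has law $v(\z)S(\z)$, then
\[
\E{M(\eta)\choose k}_q=\sum_{|I|=k}c_I\,o(I)\,W(\z_I),\qquad \E{|\eta|\choose k}_q=\sum_{|I|=k}c_I\,o(I).
\]
The first formula also holds if both $M$ and $W$ are defined by the even rule.
\end{corollary}
\begin{proof}
By Lemma \ref{lem: thinning} and duality, the first expectation is $v(\z)\Lambda_kS(\z)\chi$. Apply Lemma \ref{lem: pairing} to $v\Lambda_k$ and $S\chi$. The entry of $v(\z_{I^c},\z_I)\Lambda_k$ at $\mathsf r$ is $o(I)$. The entry of $S(\z_I,\z_{I^c})\chi$ at $\mathsf l$ is $W(\z_I)$, since $S_m,\dotsc,S_{k+1}$ do not move the configuration $[k]$. For the second formula, replace $\chi$ by $1$ and use \eqref{eq: qbinom}.
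\end{proof}

\subsection{The probability that all particles park}
\begin{proposition}\label{prop: all park}
We have
\begin{equation}\label{eq: W}
W(z_1,\dotsc,z_k)=\prod_{i=1}^k\frac{1-qz_i}{1-qz_i^2}\prod_{i<j}p(z_iz_j).
\end{equation}
\end{proposition}
\begin{proof}
Write $p_i=p(z_i)$ and $P=\prod_ip_i$. Let $W'$ be the analogue of $W$ for the even rule. A subscript $i$ on $P$, $W$, or $W'$ means that $z_i$ is omitted, and we let
\[
c_i=c_{[k]\setminus\{i\}}=\prod_{j\neq i}\frac{z_i-qz_j}{z_i-z_j}.
\]
We can write $S(\z)$ as $R_k(z_k)\dotsm R_1(z_1)$, which decides the state of site $1$, followed by a copy of $S(\z)$ on the sites $2,3,\dotsc$. Starting from $[k]$, site $1$ ends up empty with probability $P$, and in this case the particles move to $2,\dotsc,k+1$. Under the even rule a particle at site $1$ cannot park, so $W'=PW$.

We now find a recurrence for $W$. Site $1$ is always the last spot to be tried. Hence parking on the other sites does not depend on it, and follows the even rule after a shift by one.

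If site $1$ is occupied, the other $k-1$ particles must all park under the even rule. Their sub-probability distribution on $2,\dotsc,k+1$ after the first $k$ crossings is exchangeable, by the Yang--Baxter equation. It gives mass $(1-p_1)P_1$ to $\{3,\dotsc,k+1\}$. By Lemma \ref{lem: pairing}, this case contributes $\sum_ic_i(1-p_i)P_iW'_i$ to $W$.

If site $1$ is empty, let $M'$ be the number of particles which park on the other sites. The conditional probability that all particles park is $\PP(M'=k)+(1-q)\PP(M'=k-1)$. We have $\PP(M'=k)=W'$, and Corollary \ref{cor: moments} with $v=\delta_{[k]}$ gives
\[
\PP(M'=k-1)+\frac{1-q^k}{1-q}\PP(M'=k)=\E{M'\choose k-1}_q=\sum_ic_iW'_i.
\]
So this case contributes $P\big(q^kW'+(1-q)\sum_ic_iW_i'\big)$.

Adding the two cases and using $W'=PW$, we obtain
\[
(1-q^kP^2)W=\sum_ic_i(1-qp_i)P_i^2W_i.
\]
Together with $W=1$ for $k=0$, this determines $W$. Since $1-qp_i=(1-q)/(1-qz_i)$, the product \eqref{eq: W} satisfies the recurrence if and only if
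\begin{equation}\label{eq: partial}
P^{-2}-q^k=\sum_i\frac{(1-q)(1-qz_i^2)}{(1-z_i)^2}\prod_{j\neq i}\frac{(z_i-qz_j)(1-qz_iz_j)}{(z_i-z_j)(1-z_iz_j)}.
\end{equation}
To prove this, consider
\[
G(w)=\prod_{j=1}^k\frac{(w-qz_j)(1-qwz_j)}{(w-z_j)(1-wz_j)}.
\]
It is invariant under $w\mapsto w^{-1}$ and has $G(0)=q^k$, so its partial fraction expansion in the variable $w+w^{-1}$ is
\[
G(w)=q^k+\sum_i\frac{(1-q)(1-qz_i^2)\,w}{(w-z_i)(1-wz_i)}\prod_{j\neq i}\frac{(z_i-qz_j)(1-qz_iz_j)}{(z_i-z_j)(1-z_iz_j)}.
\]
Setting $w=1$ gives \eqref{eq: partial}.
\end{proof}

\begin{corollary}\label{cor: finite}
If $\eta$ has law $\Psi(\z)S(\z)$, then
\[
\E{M(\eta)\choose k}_q=\sum_{|I|=k}c_I\prod_{i\in I}\psi(z_i),\qquad\text{where }\psi(w)=\frac{1-qw}{(1+aw)(1+bw)}\prod_{j=1}^mp(wz_j).
\]
\end{corollary}
\begin{proof}
In the triangle, the last site is occupied only if the first strand to reflect gains a particle and keeps it at every crossing. This leaves the other strands empty, and we can repeat the argument. Hence
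\[
o(I)=\prod_{i\in I}p_0(z_i)\prod_{\substack{i<j\\ \{i,j\}\cap I\neq\emptyset}}p(z_iz_j).
\]
Multiplying by \eqref{eq: W} supplies a second factor of $p(z_iz_j)$ for each pair inside $I$, and gives $o(I)W(\z_I)=\prod_{i\in I}\psi(z_i)$. Now apply Corollary \ref{cor: moments}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm: det} and \ref{thm: identity}}
\begin{proof}[Proof of Theorem \ref{thm: identity}]
Here $b=-q$. Consider the full space stochastic six-vertex model with $m$ rows of rapidities $z_i$, crossing $m$ empty columns of rapidities $z_j^{-1}$. Let row $i$ start occupied with probability $1/(1+az_i)$, independently. This product measure is exchangeable by a check on two sites. By the Yang--Baxter equation, the law of the outgoing rows is then exchangeable in the row rapidities. For this family,
\[
o(I)=\prod_{i\in I}\frac{1}{1+az_i}\prod_{j=1}^mp(z_iz_j)=\prod_{i\in I}\psi(z_i).
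\]
By Corollaries \ref{cor: moments} and \ref{cor: finite}, the number of occupied outgoing rows has the same $q$-binomial moments as $M(\eta)$. Both lie in $\{0,\dotsc,m\}$, so they have the same law, and by continuity this remains true for equal rapidities. In the limit of Lemma \ref{lem: limit}, the number of occupied rows converges in distribution to $J_\tau$, by Aggarwal's theorem \cite{A17} that the stochastic six-vertex model with Bernoulli boundary data converges near the diagonal to the ASEP.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: det}]
We start with the vertex model. By the $q$-binomial theorem, Corollary \ref{cor: finite}, and the Vandermonde determinant,
\begin{equation}\label{eq: ratio}
\E(-\zeta;q)_{M(\eta)}=\sum_{I\subseteq[m]}\zeta^{|I|}q^{|I|\choose2}c_I\prod_{i\in I}\psi(z_i)=\frac{\det\big[z_i^{j}(1+\zeta q^{j}\psi(z_i))\big]}{\det[z_i^{j}]},
\end{equation}
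where $1\leq i\leq m$ and $0\leq j<m$. We have $\psi(w)=H(qw)/H(w)$ for
\[
H(w)=\frac{(-aw;q)_\infty(-bw;q)_\infty}{(qw;q)_\infty\prod_j(1-z_jw)},
\]
which is holomorphic near the closed unit disc and has no zeros on $[0,1]$.

Identify $\ell^2(\N_0)$ with the Hardy space of the disc, with basis $w^x$. Let $(\Theta f)(w)=f(qw)$, a trace class operator. Let $\Pi f$ be the unique function which agrees with $f$ at $z_1,\dotsc,z_m$ and is $H$ times a polynomial of degree less than $m$. Then $\Pi$ is a projection of rank $m$. Evaluating $(1+\zeta\Theta)(Hw^j)$ at the $z_i$ shows that \eqref{eq: ratio} is the determinant of $1+\zeta\Pi\Theta$ on the range of $\Pi$, which is $\det(1+\zeta\Theta\Pi)$. We also have
\[
1+\zeta\Theta\Pi=(1+\zeta\Theta)\big(1-\phi(1-\Pi)\big),\qquad\det(1+\zeta\Theta)=(-\zeta;q)_\infty.
\]
Dividing \eqref{eq: ratio} by $(-\zeta;q)_\infty$ gives the desired formula, with $1-\Pi$ in place of $\KK$. By Hermite's formula for the remainder in polynomial interpolation, applied to $w^y/H(w)$, the matrix of $1-\Pi$ is \eqref{eq: kernel} with $A$ replaced by $A_m(w)=H(w)\prod_j(z_j-w)$.

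It remains to take the limit. Choose $\varrho<1<\varrho'$ with $|b|\varrho'<1$ and $q\varrho'<\varrho$, such that none of the points $v_j=-q^{-j}/a$, $j\geq0$, has modulus $\varrho'$. Enlarge the $v$ contour to $|v|=\varrho'$, subtracting the residues at the $v_j$ inside it. Since $A_m(v_j)=0$, every resulting integrand is holomorphic for $0<|w|<1$, and we may take $|w|=\varrho$. This form remains valid when the $z_j$ coincide. In the limit of Lemma \ref{lem: limit}, $A_m\to A$ locally uniformly away from $1$ and the poles of $A$. Hence the matrix entries converge to those of $\KK$, and are uniformly bounded by $C\varrho^{-x}(\varrho')^y$. Since $\phi(x)\leq\zeta q^x$, Hadamard's inequality shows that the Fredholm series converge. The expectations converge by Lemma \ref{lem: limit}.
\end{proof}

\section{Asymptotics}\label{sec: asymp}
Write $\bar\tau=(1-q)\tau$. We treat two regimes together.
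\begin{itemize}
\item In the \emph{edge regime}, we assume the hypotheses of Theorem \ref{thm: window}. We set $\sigma=(n/4)^{1/3}$ and $F=F_\varpi$, and take $\bar\tau=4n+4\sigma s+o(\sigma)$.
\item In the \emph{Gaussian regime}, the parameters are fixed, with $\rho<\frac12$ and $t<1$. We set $\sigma=((1-2\rho)n)^{1/2}$ and $F=\Phi$, and take $\rho(1-\rho)\bar\tau=n+\sigma s+o(\sigma)$.
\end{itemize}
Below, $c$ and $C$ are positive constants which do not depend on $n$, and $n$ is large. In the edge regime we have $\sigma\log a\to\varpi$, so $a\leq1+C/\sigma$. Since $\sigma^{-1}=o(1-q)$, it follows from \eqref{eq: ab} that
\begin{equation}\label{eq: margins}
\max(|b|,\,aq,\,t)\leq1-c(1-q).
\end{equation}

\subsection{Convergence of the determinant}
\begin{proposition}\label{prop: asymp}
In both regimes, if $\ell=n+o(\sigma)$ and $\zeta=q^{-\ell}$, then $\det(1-\phi\KK)\to F(s)$.
\end{proposition}
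\begin{proof}
Enlarge the contours as in the proof of Theorem \ref{thm: det}, and substitute $w=-e^{-\omega}$ and $v=-e^{-\xi}$. Let
\[
f_x(\omega)=x\omega-\frac{\bar\tau}{2}\tanh\frac\omega2,\qquad g(\omega)=\frac{(ae^{-\omega};q)_\infty(be^{-\omega};q)_\infty}{(-qe^{-\omega};q)_\infty},\qquad\omega_j=\log(aq^j),
\]
and write $\int_{(r)}$ for $\frac1{2\pi\ii}\int_{r-\ii\pi}^{r+\ii\pi}$. Dropping a factor $(-1)^{x+y}$, which does not affect the determinant, we have
\begin{multline}\label{eq: log kernel}
\KK(x,y)=\int_{(r)}\int_{(-r')}\frac{e^{f_x(\omega)-f_y(\xi)}g(\omega)}{g(\xi)(1-e^{\xi-\omega})}\,d\xi\,d\omega\\+\sum_{j\geq0:\ \omega_j>-r'}\int_{(r)}\frac{e^{f_x(\omega)-f_y(\omega_j)}g(\omega)}{g'(\omega_j)(1-e^{\omega_j-\omega})}\,d\omega.
\end{multline}
Here $r>0$ is arbitrary, and $r'>0$ satisfies $|b|e^{r'}<1$ and $r'\neq-\omega_j$ for all $j$. The real part of $\tanh\frac{r+\ii\vartheta}2$ is $\sinh r/(\cosh r+\cos\vartheta)$. Hence for $0<r\leq C$ and $|\vartheta|\leq\pi$,
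\begin{equation}\label{eq: descent}
\operatorname{Re}f_x(r+\ii\vartheta)\leq f_x(r)-cnr\vartheta^2.
\end{equation}
As $f_y$ is odd, this also controls the $\xi$ integral.

Write $x=\ell-\sigma X$ and $y=\ell-\sigma Y$. Since $(1-q)\sigma\to\infty$, we have $\phi(x)\to1$ for $X>0$, while $\phi(x)\leq q^{\sigma|X|}$ for $X<0$. In each regime we will find the pointwise limit of $\sigma\KK$, up to conjugation, and a positive function $B$ such that
\begin{equation}\label{eq: domination}
\sigma\phi(x)|\KK(x,y)|\frac{B(x)}{B(y)}\leq Ce^{-|X|},
\end{equation}
where the left side tends to $0$ if $X<0$. By Hadamard's inequality and dominated convergence, this allows us to take the limit in the Fredholm series.

\emph{Edge regime.} Let $d=|\varpi|+2$ if $\varpi$ is finite and $d=2$ otherwise. Take $r=r'=d/\sigma$, $\omega=U/\sigma$, and $\xi=V/\sigma$. The sum in \eqref{eq: log kernel} has only the term $j=0$ if $\varpi$ is finite, and is empty otherwise. Taylor expansion gives
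\[
f_x(U/\sigma)\to U^3/3-(s+X)U.
\]
Write $g(\omega)=(1-ae^{-\omega})g_1(\omega)$. By \eqref{eq: margins}, on the strip $|\operatorname{Re}\omega|\leq r$ the three $q$-Pochhammer symbols in $g_1$ have arguments of modulus at most $\kappa=1-c(1-q)$. Thus on this strip,
\[
\left|\frac{g_1'}{g_1}\right|\leq3\sum_{k\geq1}\frac{\kappa^k}{1-q^k}\leq3\sum_{k\geq1}\kappa^k\left(1+\frac1{k(1-q)}\right)\leq\frac{C\log n}{1-q}=o(\sigma).
\]
So $g_1(\omega)/g_1(\xi)$ tends to $1$, and is bounded by $e^{|U-V|}$. The ratio $(1-ae^{-\omega})/(1-ae^{-\xi})$ is bounded by $C(1+|U-V|)$. It tends to $(U-\varpi)/(V-\varpi)$, read as $1$ if $\varpi=-\infty$. Also, $\sigma|1-e^{\xi-\omega}|\geq c$. In the term $j=0$, the factor multiplying the exponential is exactly $g_1(\omega)/g_1(\omega_0)$. The Gaussian decay in \eqref{eq: descent} dominates all of these factors, and so with $X'=s+X$ and $Y'=s+Y$,
\[
\sigma\KK(x,y)\to\frac1{(2\pi\ii)^2}\iint\frac{e^{U^3/3-X'U}}{e^{V^3/3-Y'V}}\left(\frac1{U-V}+\frac1{V-\varpi}\right)dV\,dU+\Ai(X')e^{\varpi Y'-\varpi^3/3}.
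\]
The contours are $\operatorname{Re}U=d$ and $\operatorname{Re}V=-d$, and the terms containing $\varpi$ are absent if $\varpi=-\infty$. Writing both fractions as integrals of exponentials identifies the limit as $\KK_\varpi(X',Y')$ from \eqref{eq: bbp}.

The same estimates give $\sigma|\KK(x,y)|\leq Ce^{-dX}B(y)$, where $B(y)=e^{(d-1)Y}$ for $Y\geq0$ and $B(y)=e^{d|Y|}$ for $Y<0$. This implies \eqref{eq: domination}, and the determinant converges to $F_\varpi(s)$.

\emph{Gaussian regime.} Now $\omega_0>0$. The function $f_\ell/n$ converges to an odd function which is strictly convex on $(0,\infty)$. Its minimum there is at $\omega_0$, and it is negative on $(0,\omega_0]$. Moreover,
\[
f_x(\omega_0+U/\sigma)-f_x(\omega_0)\to U^2/2-(s+X)U.
\]
Fix $r'>0$ so small that $qe^{2r'}<1$, $|b|e^{r'}<1$, and no nonzero $\omega_j$ lies in $[-r',r']$. Let $\mathcal P$ consist of $-r'$ and the $\omega_j>-r'$, and let $B(y)=\max_{\xi\in\mathcal P}e^{-f_y(\xi)}$. The factors multiplying the exponentials in \eqref{eq: log kernel} are bounded for $r\in[r',\omega_0+1]$, as their singularities at $\omega=\omega_j$ are removable. By \eqref{eq: descent}, for all such $r$,
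\[
\sigma|\KK(x,y)|\leq Ce^{f_x(r)}B(y).
\]
We choose $r$ depending on $x$.

If $x\leq\ell$, then $f_x(\xi)-f_x(\omega_0)\geq cn$ for all $\xi\in\mathcal P\setminus\{\omega_0\}$. Thus $B(x)=e^{-f_x(\omega_0)}$, and $r=\omega_0+1/\sigma$ gives $e^{f_x(r)}B(x)\leq Ce^{-X}$.

If $x>\ell$ and the maximum defining $B(x)$ is attained at a positive point, we take $r$ to be that point, so that $e^{f_x(r)}B(x)=1$. Otherwise it is attained at $0$ or $-r'$, and we take $r=r'$. Since $f_x$ is odd and $f_x(r')\leq r'(x-\ell)$, we get $e^{f_x(r)}B(x)\leq e^{2r'(x-\ell)}$. As $qe^{2r'}<1$, these bounds imply \eqref{eq: domination}.

For $X,Y>0$, all terms of \eqref{eq: log kernel} other than $j=0$ are exponentially small after conjugating by $B$. Therefore
\[
\sigma\KK(x,y)\frac{B(x)}{B(y)}\to\frac1{2\pi\ii}\int_{1+\ii\R}e^{U^2/2-(s+X)U}dU=\frac{e^{-(s+X)^2/2}}{\sqrt{2\pi}}.
\]
This kernel has rank one, and its Fredholm series on $(0,\infty)$ sums to $\Phi(s)$.
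\end{proof}

\subsection{Proofs of Theorems \ref{thm: main} and \ref{thm: window}}
Let $K=\lceil3\log n/\log(1/q)\rceil$. In both regimes, $K=o(\sigma)$, $cn^{-3}\leq q^K\leq n^{-3}$, and $(1-q)^{-1}\leq n^{1/3}$.

The function $k\mapsto1/(-q^k;q)_\infty$ is increasing. It is at most $q^K$ at $k=-K$, and at least $1-q^K/(1-q)$ at $k=K$. Applying Theorem \ref{thm: det} and Proposition \ref{prop: asymp} at the levels $\ell\pm K$, we see that $\PP(M(\eta_\tau)\geq\ell)\to F(s)$ for every sequence $\ell=n+o(\sigma)$.

Particles enter at rate at most $\alpha$, so Lemma \ref{lem: soft} gives
\[
\PP(M(\eta_\tau)\geq\ell)\leq\PP(\Gamma(\eta_\tau)\geq\ell)\leq\PP(M(\eta_\tau)\geq\ell-K)+(1+\alpha\tau)q^K.
\]
The last term tends to $0$. Hence
\begin{equation}\label{eq: Gamma limit}
\PP(\Gamma(\eta_\tau)\geq\ell)\to F(s)\qquad\text{whenever }\ell=n+o(\sigma).
\end{equation}

Finally, we apply Proposition \ref{prop: reduction}. We have $t<1$ and $\lambda\geq c(1-q)^2$, by \eqref{eq: margins} in the edge regime and by assumption in the Gaussian regime. Take $\tau'=20\lambda^{-1}\log n$. Then the error terms in \eqref{eq: lower} and \eqref{eq: upper} tend to $0$. Also $(1-q)\tau'=o(\sigma)$, so \eqref{eq: Gamma limit} holds at time $\tau-\tau'$ as well. Using \eqref{eq: lower} at time $\tau$ and \eqref{eq: upper} at time $\tau-\tau'$, we conclude that $d_n(\tau)\to1-F(s)$.

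In the edge regime $4\sigma=2^{4/3}n^{1/3}$, so this is Theorem \ref{thm: window}. Fixed parameters with $\rho>\frac12$ and $\rho=\frac12$ correspond to $\varpi=-\infty$ and $\varpi=0$. The Gaussian regime is the remaining case of Theorem \ref{thm: main}. \qed

\end{document}
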